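\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{cite,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Price of Tail Constraints in Online Ski-Rental}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\gamma,\delta)$-tail constraint allows a ski-rental algorithm to exceed competitive ratio $\gamma$ with probability at most $\delta$. Dinitz, Im, Lavastida, Moseley and Vassilvitskii showed that one such constraint creates \emph{gaps} in the optimal purchase distribution. For integer $\gamma$ they described an initial part of this distribution, which carries less than $1/(2\gamma)$ of its mass.

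We determine the whole distribution, for every real $\gamma\ge2$ and every $\delta>0$. We also obtain the optimal competitive ratio. It agrees with the root of an elementary equation up to a term that is exponentially small in $1/\delta$, and we find the exact order of that term. For $\gamma=2$ the ratio is $2-2\delta+\delta^2+O(\delta^3)$. Finally, we show that $k$ constraints with probabilities at least $1/(N+1)$ create at most $\binom{N+k}{k}-1$ gaps, and that this number is attained for all $k\ge1$ and $N\ge3$.
\end{abstract}

\section{Introduction}

An online algorithm cannot take back its decisions, so its user has to live with a single run, however good the average run may be. The \emph{Ski Rental} problem is the simplest place to see this. In its continuous form, Alice rents skis at unit rate until she decides to buy them for \$1, and an adversary ends the season at a time unknown to her. Buying at time $1$ is $2$-competitive~\cite{KMRS88}. Buying at a random time with density $e^t/(e-1)$ on $[0,1]$ is $e/(e-1)$-competitive in expectation, which is optimal~\cite{KMMO94}. With this strategy, however, Alice may pay more than twice the optimum in over a third of her runs.

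Dinitz, Im, Lavastida, Moseley and Vassilvitskii~\cite{DILMV24} proposed to limit this risk directly. A \emph{$(\gamma,\delta)$-tail constraint} requires that, for every length of the season, the competitive ratio exceeds $\gamma$ with probability at most $\delta$. The goal is to minimize the worst-case expected ratio subject to such constraints. To state their main theorem, let
\[
\tau=\frac1{\gamma-1},\qquad \ell_j=\tau(1-\gamma^{-j}),\qquad P_j=[\ell_j,\ell_{j+1}]\quad(j\ge0).
\]
They proved that if $\gamma\ge2$ is an integer and $j<1/(2\gamma\delta)-1$, then the optimal density is proportional to $e^{\gamma^jt}$ on a prefix of $P_j$ and is zero on the rest of $P_j$~\cite[Theorem~1]{DILMV24}. Thus the optimal distribution has \emph{gaps}, by which we mean maximal subintervals of $[0,1]$ of positive length on which its distribution function is constant.

Each $P_j$ has mass at most $\delta$, so this theorem accounts for less than a quarter of the distribution. It also does not give the optimal ratio, which was found analytically only for $\delta=0$. How long does the pattern last, and what replaces it? How much does Alice pay for the constraint? What changes if she has several constraints?

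\subsection{Our Contribution}

We answer all of these questions.
\begin{itemize}
\item \textbf{The whole distribution.} We describe the optimal density on all of $[0,1]$, for every real $\gamma\ge2$ and every $\delta>0$. The pattern of~\cite{DILMV24} ends within two consecutive intervals $P_j$, and a single ordinary exponential follows it.
\item \textbf{The optimal ratio.} We give an exact equation for the ratio, and an elementary approximation with matching upper and lower bounds on its exponentially small error.
\item \textbf{The maximum number of gaps.} We find exactly how many gaps $k$ constraints can create. The number can be exponential in $k$, even if the constraints are nearly identical.
\end{itemize}
Like the main theorem of~\cite{DILMV24}, our theorems are stated in continuous time. Appendix~\ref{app:discrete} shows that the discrete optimum with purchase cost $n$ is within $O(1/n)$ of the continuous one, and that it inherits every gap when $n$ is large.

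\subsubsection{Technical Overview}

We write $\lambda=1+a$ for the optimal expected ratio and $F$ for the optimal distribution function.

\paragraph{Single Tail Constraint.}
Let $\delta^*=(e^{1/\gamma}-1)/(e-1)$. If $\delta\ge\delta^*$, the classical density is feasible and hence optimal. Our main theorem covers all remaining $\delta>0$. It involves the constant
\[
p=\frac{1}{1+\gamma(e^{1-\tau}-1)},
\]
which equals $1$ when $\gamma=2$.

\begin{theorem}\label{thm:structure}
Let $\gamma\ge2$ be real and $0<\delta<\delta^*$. Put $\hat t=\ln(1+\delta/a)$ and $q_j=\ell_j+\hat t\gamma^{-j}$. The optimal distribution under a $(\gamma,\delta)$-tail constraint is unique. There are an integer $m\ge1$ and times $\ell_{m-1}<u\le v<\ell_m<z<q_m$ such that its density $f$ is as follows:
\begin{itemize}
\item $f(t)=a\gamma^je^{\gamma^j(t-\ell_j)}$ on $(\ell_j,q_j)$ for $0\le j\le m-2$, on $(\ell_j,u)$ for $j=m-1$, and on $(\ell_j,z)$ for $j=m$;
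\item $f(t)=(a+m\delta)e^{t-v}$ on $(u,v)$, where either $u=q_{m-1}=v$ or $u<q_{m-1}<v$;
\item $f(t)=\lambda e^{t-1}$ on $(z,1)$;
\item $f(t)=0$ elsewhere.
\end{itemize}
There are exactly $m$ gaps. Moreover, $m$ is the largest integer $j$ with $\lambda e^{\ell_j-1}-a>j\delta$, and
\[
\frac p\delta-\frac52<m<\frac p\delta+\frac12 .
\]
\end{theorem}

For $\gamma=2$, the pattern of~\cite{DILMV24} therefore continues until only $O(\delta)$ of the mass is left.

The proof starts by writing $F(x)$ as the cost of a cheapest path. From time $x$ one may repeatedly pay $\delta$ to apply the map $x\mapsto\gamma x-1$. On stopping at time $y$, one pays $G(y)=ay+\int_0^yF$, which is the largest value of $F(y)$ that the ratio $\lambda$ allows. The difficulty is that $G$ depends on $F$. In principle, every stretch on which the expected ratio is tight could be copied forward by the tail constraint, and each copy could give rise to new stretches. We show that this does not happen, because the cost of a path is \emph{concave} in its number of steps. A cheapest path either takes no step or runs all the way back to the first interval. Hence $F=\min\{G,S\}$ for an explicit staircase $S$, and what remains is to count the crossings of $G$ and $S$.

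\paragraph{The Optimal Ratio.}
Section~\ref{sec:exact} reduces the exact value of $\lambda$ to one equation in one unknown, with at most two uses of the Lambert $W$ function. It also locates $u$, $v$ and $z$. Replacing $F$ by $S$ in one integral gives a simpler equation that is almost exact.

\begin{theorem}\label{thm:ratio}
In the setting of Theorem~\ref{thm:structure}, let $c=1+\tau-e^{\tau-1}$. The equation
\[
cb+(1+\tau)\Big((1+\tau)\delta-(b+\delta)\ln\big(1+\tfrac\delta b\big)\Big)=e^{\tau-1}
\]
has a unique positive root $b=\bar a$, and $0<\lambda-(1+\bar a)\le5\delta\gamma^{-m}$. For fixed $\gamma$ and $\delta\to0$,
\[
\lambda=1+\bar a+\Theta\big(\delta\gamma^{-p/\delta}\big)
=1+\frac{e^{\tau-1}}c-\frac{\tau(1+\tau)}c\,\delta+\frac{(1+\tau)e^{1-\tau}}2\,\delta^2+O(\delta^3).
\]
\end{theorem}

For $\gamma=2$ this gives $\lambda=2-2\delta+\delta^2+O(\delta^3)$. For comparison, the mixture of the two classical algorithms considered in~\cite{DILMV24} has ratio $2-\frac{e-2}{\sqrt e-1}\delta\approx2-1.107\delta$.

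\paragraph{Multiple Tail Constraints.}
With $k$ constraints, a path has $k$ kinds of steps. An exchange argument sorts the steps, and each gap then corresponds to a vector of step counts. All the possible vectors can occur in one instance.

\begin{theorem}\label{thm:many}
Let $k,N\ge1$ be integers. Under $k$ tail constraints with $\gamma_i\ge2$ and $\delta_i\ge1/(N+1)$, the optimal distribution has at most $\binom{N+k}k-1$ gaps. For every $k\ge1$ and $N\ge3$, equality holds for some $k$ such constraints, which can be taken arbitrarily close to $(2,1/(N+1))$.
\end{theorem}

So for fixed $k$ the worst case is $\Theta(\delta^{-k})$ gaps, where $\delta=\min_i\delta_i$. Taking $N=k$ gives $\binom{2k}k-1$ gaps.

\subsection{Related Work}

\paragraph{Ski-Rental with Tail Constraints:}
The closest work is~\cite{DILMV24}. We take from it the model, the intervals $P_j$, and the observation that a tight tail constraint copies the distribution from one interval to the next. That paper also proves that on every day of the discrete problem some constraint is tight, and turns this into a greedy algorithm with a binary search for $\lambda$. Our path formula is a continuous, iterated form of that characterization. The first value in the expansion of Theorem~\ref{thm:ratio}, $1+e^{\tau-1}/c$, is their ratio for $\delta=0$, and they had already found a breakpoint that involves the Lambert $W$ function. Cui and Dinitz~\cite{CD25} extend the greedy approach and its structural consequences to two-slope ski rental. We know of no earlier description of the whole distribution or formula for the ratio when $0<\delta<\delta^*$, and of no earlier upper bound on the number of gaps.

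\paragraph{Risk in Other Online Settings:}
Christianson, Sun, Low and Wierman~\cite{CSLW24} optimize the conditional value-at-risk, a different objective, and describe the optimal ski-rental algorithm by a delay differential equation. Basiak, Bienkowski, Shin and Tatarczuk~\cite{BBST26} study the case $\delta=0$ for online bidding, line search and TCP acknowledgment. Kraakman, Krekelberg, Liu and Liu~\cite{KKLL26} independently solve online bidding for $\delta=0$, and give upper bounds for $\delta>0$.

\section{Preliminaries}

We use the continuous model of~\cite{DILMV24}. Alice draws a purchase time $t\in[0,1]$ with distribution function $H$, and the adversary picks $x\in(0,1]$. The competitive ratio is $(1+t)/x$ if $t\le x$, and $1$ otherwise. Its expectation is
\[
1+\frac1x\int_{[0,x]}(1+t-x)\,dH(t)=1+\frac1x\Big(H(x)-\int_0^xH\Big).
\]
We are given tail constraints $(\gamma_i,\delta_i)$ for $i\in[k]$, with $\gamma_i\ge2$ and $\delta_i>0$. A distribution is \emph{feasible} if it satisfies all of them. Let $\phi_i(x)=\gamma_ix-1$. The ratio exceeds $\gamma_i$ exactly when $\phi_i(x)<t\le x$.

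\begin{definition}
Let $b>0$. A nondecreasing function $H:\mathbb R\to[0,\infty)$ that vanishes on $(-\infty,0]$ is \emph{$b$-admissible} if
\begin{align}
H(x)&\le bx+\int_0^xH&&\text{for all }x\ge0,\label{eq:comp}\\
H(x)&\le\delta_i+H(\phi_i(x))&&\text{for all }x\in\mathbb R\text{ and }i\in[k].\label{eq:tail}
\end{align}
\end{definition}

A purchase distribution is feasible with expected ratio at most $1+b$ if and only if its distribution function is $b$-admissible. Indeed, a finite ratio rules out an atom at $0$. For $x>1$, inequality~\eqref{eq:comp} follows from the case $x=1$, and~\eqref{eq:tail} is automatic because $\phi_i(x)\ge x$.

\paragraph{The Classical Density.}
Under the density $e^t/(e-1)$, the probability of a ratio above $\gamma$ increases with $x$ until it reaches $\delta^*$ at $x=1/\gamma$. On $[1/\gamma,\tau]$ it equals $(e^x-e^{\gamma x-1})/(e-1)$, which decreases because $e^{1-(\gamma-1)x}\le e^{1/2}<\gamma$. After $\tau$ it is zero. So this density satisfies a $(\gamma,\delta)$-tail constraint exactly when $\delta\ge\delta^*$.

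\section{Characterizing the Optimal Solution}

A \emph{word} is a finite, possibly empty, sequence $w=(i_1,\dots,i_s)$ over $[k]$. Write $\delta(w)=\delta_{i_1}+\dots+\delta_{i_s}$ and $\phi_w=\phi_{i_s}\circ\dots\circ\phi_{i_1}$. The proof below uses the standard device of taking the largest subsolution of a monotone system, as in Tarski's fixed-point theorem~\cite{T55}.

\begin{theorem}\label{thm:paths}
There is a unique optimal distribution. Its ratio $\lambda=1+a$ satisfies $1/(e-1)\le a<1$. Its distribution function $F$ is continuous, and is positive on $(0,1]$. Let $G(x)=ax+\int_0^xF$ for $x\ge0$ and $G(x)=0$ for $x<0$. Then $G(1)=1$, and for all $x\le1$,
\begin{equation}\label{eq:paths}
F(x)=\min_wV_w(x),\qquad\text{where }V_w(x)=\delta(w)+G(\phi_w(x)).
\end{equation}
Every $a$-admissible function is at most $F$ on $[0,1]$.
\end{theorem}

\begin{proof}
By Gr\"onwall's inequality, a $b$-admissible function is at most $b(e^x-1)$ for $x\ge0$. Let $F_b$ be the pointwise supremum of all $b$-admissible functions. The right sides of~\eqref{eq:comp} and~\eqref{eq:tail} are monotone in $H$, so $F_b$ is $b$-admissible. Define $G_b$ from $b$ and $F_b$ as in the statement, and let
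\[
\tilde F(x)=\min_w\{\delta(w)+G_b(\phi_w(x))\}.
\]
Since all $\delta_i$ are positive, on any bounded set only finitely many words can compete with the empty word. So the minimum exists and $\tilde F$ is continuous. It is also nondecreasing, zero for $x\le0$, and positive for $x>0$.

Applying~\eqref{eq:tail} along a word and then~\eqref{eq:comp} gives $F_b\le\tilde F$. The empty word now gives $\tilde F(x)\le G_b(x)\le bx+\int_0^x\tilde F$ for $x\ge0$. The words that start with $i$ give $\tilde F(x)\le\delta_i+\tilde F(\phi_i(x))$. Thus $\tilde F$ is $b$-admissible, and so $\tilde F=F_b$. A word with $\phi_w(x)\ge x$ never beats the empty word. As $\phi_w(1)\ge1$ for all $w$, we get
\[
F_b(1)=G_b(1)=b+\int_0^1F_b .
\]

If $b<b'$, then $F_b\le F_{b'}\le(b'/b)F_b$; the second inequality holds because $(b/b')F_{b'}$ is $b$-admissible. Hence $F_b(1)$ is continuous and strictly increasing in $b$. It is at most $1$ for $b=1/(e-1)$ and exceeds $1$ for $b=1$. Let $a$ be the unique value with $F_a(1)=1$, and let $F=\min\{F_a,1\}$. This is a feasible distribution function with ratio $1+a$. It satisfies~\eqref{eq:paths}, since $G=G_a$ on $(-\infty,1]$ and words with $\phi_w(x)>1\ge x$ are irrelevant.

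Finally, suppose that the distribution function $H$ of a purchase distribution is $b$-admissible. Then $1=H(1)\le F_b(1)$, so $b\ge a$. If $b=a$, then $H\le F$ and $1\le a+\int_0^1H\le a+\int_0^1F=1$. So $H=F$ almost everywhere, and by right-continuity everywhere.
\end{proof}

Since $G'=a+F\le a+G$ on $(0,1]$, we have the following.

\begin{observation}\label{obs:exp}
The function $(a+G(x))e^{-x}$ is nonincreasing on $[0,1]$, and it is constant on every interval where $F=G$. In particular, $G(x)\ge\lambda e^{x-1}-a$ on $[0,1]$.
\end{observation}

\section{Single Tail Constraint}

Fix $\gamma\ge2$ and $0<\delta<\delta^*$, and write $\phi(x)=\gamma x-1$. From $a\ge1/(e-1)$ we get $\delta/a<e^{1/\gamma}-1$. Therefore
\[
\delta<a\qquad\text{and}\qquad\hat t=\ln(1+\delta/a)<1/\gamma=\ell_1 .
\]

\subsection{Analysis Overview}

Section~\ref{sec:stair} defines the staircase $S$ and proves that $F=\min\{G,S\}$. Section~\ref{sec:cross} finds where the minimum switches sides. These two sections use only~\eqref{eq:paths}, the admissibility of $F$ and the bound $a\ge1/(e-1)$. Sections~\ref{sec:whole} and~\ref{sec:exact} then use $F(1)=1$ to prove Theorems~\ref{thm:structure} and~\ref{thm:ratio}.

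\subsection{Defining the Staircase}\label{sec:stair}

The map $\phi$ fixes $\tau$. Its $j$-th iterate is $\phi^j(x)=\gamma^j(x-\ell_j)$, which sends $P_j$ onto $P_0$ and $q_j$ to $\hat t$. Define a continuous function $S$ on $[0,\tau)$ by
\[
S(x)=j\delta+\min\big\{a(e^{\phi^j(x)}-1),\ \delta\big\}\qquad\text{for }x\in P_j .
\]
It rises from $j\delta$ to $(j+1)\delta$ on $[\ell_j,q_j]$ and is constant on $[q_j,\ell_{j+1}]$.

The next lemma is the source of the concavity mentioned in the introduction.

\begin{lemma}\label{lem:delta}
The function $\Delta(x)=G(x)-G(\phi(x))$ has negative derivative on $(\ell_1,\tau)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:tail},
\[
\Delta'(x)=a+F(x)-\gamma\big(a+F(\phi(x))\big)\le\delta-(\gamma-1)\big(a+F(\phi(x))\big)\le\delta-a<0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:min}
We have $F=\min\{G,S\}$ on $[0,\tau)$ and $F=G$ on $[\tau,1]$. Moreover, $G(x)=a(e^x-1)$ on $[0,\hat t]$, and $F=S$ on $P_0$.
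\end{lemma}

\begin{proof}
With one constraint, the terms of~\eqref{eq:paths} are $V_i(x)=i\delta+G(\phi^i(x))$ for $i\ge0$. If $x\ge\tau$, then $\phi^i(x)\ge x$ for all $i$, so $F(x)=G(x)$.

If $x\in P_0$, then $\phi^i(x)\le0$ for all $i\ge1$, so $F(x)=\min\{G(x),\delta\}$. Thus $G'=a+G$ until $G$ reaches $\delta$. This gives $G(x)=a(e^x-1)$ on $[0,\hat t]$ and $G>\delta$ afterwards. Hence $F=S\le G$ on $P_0$.

Now let $x\in P_j$ with $j\ge1$. For $i>j$ we have $V_i(x)=i\delta$, so by the previous paragraph
\[
\min_{i\ge j}V_i(x)=j\delta+\min\{G(\phi^j(x)),\delta\}=S(x).
\]
For $0\le i<j$ we have $V_{i+1}(x)-V_i(x)=\delta-\Delta(\phi^i(x))$. The points $\phi^i(x)$ lie in $[\ell_1,\tau)$ and decrease with $i$, so by Lemma~\ref{lem:delta} these differences decrease with $i$. The sequence $V_0(x),\dots,V_j(x)$ is therefore concave, and its minimum is at one of its ends. Since $V_0=G$, the lemma follows.
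\end{proof}

\subsection{Understanding the Crossings}\label{sec:cross}

Let $D=G-S$. Then $F=S$ where $D\ge0$, and $F=G$ where $D\le0$.

\begin{lemma}\label{lem:shape}
The following hold.
\begin{enumerate}[(i)]
\item For $j\ge1$, we have $D'<0$ on $(\ell_j,q_j)$ and $D'>0$ on $(q_j,\ell_{j+1})$.
\item If $j\ge1$, $x\in[\ell_j,q_j]$ and $D(x)\le0$, then $\Delta(x)\le\delta$.
\item There is an integer $m\ge1$ such that $D(\ell_j)>0$ for $1\le j\le m$ and $D(\ell_j)\le0$ for $j>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in[\ell_j,q_j]$ we have $S(x)=j\delta+G(\phi^j(x))$, and so
\begin{equation}\label{eq:telescope}
D(x)=\sum_{i=0}^{j-1}\big(\Delta(\phi^i(x))-\delta\big).
\end{equation}
By Lemma~\ref{lem:delta}, each summand has negative derivative on $(\ell_j,q_j)$, and the summand with $i=0$ is the smallest. On $(q_j,\ell_{j+1})$ we have $D'=G'>0$. This proves (i) and (ii).

We have $D(\ell_1)=G(\ell_1)-\delta>0$. Also $D(\ell_j)\le G(\tau)-j\delta$, which is negative for large $j$. If $D(\ell_j)\le0$ for some $j\ge1$, then $\Delta(\ell_{j+1})<\Delta(\ell_j)\le\delta$ by (ii). So~\eqref{eq:telescope} gives $D(\ell_{j+1})=D(\ell_j)+\Delta(\ell_{j+1})-\delta<0$. This proves (iii).
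\end{proof}

Lemma~\ref{lem:shape} still allows $D$ to dip below zero inside many of the intervals before $P_m$. We now show that this can happen only in $P_{m-1}$.

\begin{lemma}\label{lem:onedip}
If $j\ge1$ and $D(q_j)\le0$, then $D(\ell_{j+2})<0$. Hence $D>0$ on $P_j$ for $1\le j\le m-2$.
\end{lemma}

\begin{proof}
Write $t=\hat t<1/2$ and $\kappa=(1+t)/2$. If $x\le\tau$ and $\phi(x)\ge t$, then $G'(\phi(x))\ge a+\delta$. Since $\delta/(a+\delta)=1-e^{-t}\le t$, the tail constraint gives
\[
G'(x)\le G'(\phi(x))+\delta\le(1+t)\,G'(\phi(x)).
\]
By a change of variables and $\gamma\ge2$, it follows that $\int_QG'\le\kappa\int_{\phi(Q)}G'$ for every interval $Q$ with $\phi(Q)\subseteq[t,\tau]$. Apply this once to $[q_j,q_{j+1}]$ and twice to $[q_{j+1},\ell_{j+2}]$, which is allowed because $q_{j-1}\ge t$. We obtain
\[
G(\ell_{j+2})-G(q_j)\le\kappa\int_{q_{j-1}}^{q_j}G'+\kappa^2\int_{q_{j-1}}^{\ell_j}G'.
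\]
The first integral is $\Delta(q_j)$, which is at most $\delta$ by Lemma~\ref{lem:shape}(ii). The second is taken over a prefix of $[q_{j-1},q_j]$ of relative length
\[
\frac{1-\gamma t}{1-\gamma t+t}\le\frac{1-2t}{1-t}.
\]
As $G'$ is nondecreasing, the second integral is at most this fraction of the first. Therefore
\[
G(\ell_{j+2})-G(q_j)\le\Big(\kappa+\kappa^2\,\frac{1-2t}{1-t}\Big)\delta
=\Big(1-\frac{(1-2t)^2+t^2+2t^3}{4(1-t)}\Big)\delta<\delta .
\]
Since $S(\ell_{j+2})-S(q_j)=\delta$, we get $D(\ell_{j+2})<D(q_j)\le0$.

For $1\le j\le m-2$ we have $D(\ell_{j+2})>0$, and hence $D(q_j)>0$. By Lemma~\ref{lem:shape}(i), $q_j$ minimizes $D$ on $P_j$.
\end{proof}

\subsection{Understanding the Whole Distribution}\label{sec:whole}

We need the area under the staircase. A direct integration gives
\[
\int_{P_j}S=(j+1)\delta\gamma^{-j-1}-\gamma^{-j}\big((a+\delta)\hat t-\delta\big),
\]
and the subtracted term is nonnegative because $S\le(j+1)\delta$ on $P_j$. Using $\sum_{j\ge0}\gamma^{-j}=1+\tau$ and $\sum_{j\ge0}(j+1)\gamma^{-j-1}=\tau(1+\tau)$, we get
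\begin{equation}\label{eq:area}
\int_0^\tau S=(1+\tau)\big((1+\tau)\delta-(a+\delta)\hat t\,\big)\le\tau(1+\tau)\delta .
\end{equation}

Let $M=F(\tau)=G(\tau)=a\tau+\int_0^\tau F$. Since $F=G$ on $[\tau,1]$, Observation~\ref{obs:exp} also gives $M=(1+a)e^{\tau-1}-a$. Recall that $c=1+\tau-e^{\tau-1}$, and note that $p=\tau e^{\tau-1}/c$. Comparing the two expressions for $M$ yields
\begin{equation}\label{eq:balance}
ca+\int_0^\tau F=e^{\tau-1}\qquad\text{and}\qquad M=p+\frac{1-e^{\tau-1}}c\int_0^\tau F .
\end{equation}

\begin{lemma}\label{lem:count}
We have $p\le M<p+\delta/2$ and $m\delta<M<(m+5/2)\delta$.
\end{lemma}

\begin{proof}
Since $0\le1-e^{\tau-1}\le1-\tau$ and $y\mapsto y/(y+\tau)$ is increasing, we have $0\le(1-e^{\tau-1})/c\le1-\tau$. By~\eqref{eq:area}, \eqref{eq:balance} and $F\le S$, we get $0\le M-p\le\tau(1-\tau^2)\delta<\delta/2$.

Next, $m\delta<G(\ell_m)<M$. For the last inequality, let $s=\gamma^{-m-1}\le1/4$ be the length of $P_m$. We have $F\ge F(\ell_m)=m\delta$ on $P_m$, so Lemma~\ref{lem:shape}(ii) gives
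\[
s(a+m\delta)\le\int_{P_m}G'=\Delta(\ell_{m+1})\le\delta .
\]
We also have $G(\ell_{m+1})\le(m+1)\delta$ and $\tau-\ell_{m+1}=\tau s\le s$. By Observation~\ref{obs:exp},
\[
M-G(\ell_{m+1})\le\big(a+(m+1)\delta\big)(e^s-1)\le\delta(1+s)\frac{e^s-1}s\le5(e^{1/4}-1)\delta<\frac32\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Uniqueness is part of Theorem~\ref{thm:paths}. Lemmas~\ref{lem:min}, \ref{lem:shape} and~\ref{lem:onedip} determine $F$ on each interval.
\begin{enumerate}
\item On $P_j$ with $j\le m-2$, we have $F=S$.
\item If $D(q_{m-1})\ge0$, which includes the case $m=1$, then $F=S$ on $P_{m-1}$, and we set $u=v=q_{m-1}$. Otherwise $D$ is positive at both ends of $P_{m-1}$ and has exactly two zeros $u<q_{m-1}<v$ in it. Then $F=G$ on $[u,v]$, and $F=S$ on the rest of $P_{m-1}$.
\item On $P_m$ we have $D(\ell_m)>0\ge D(\ell_{m+1})>D(q_m)$. So $D$ has a unique zero $z$ in $(\ell_m,q_m)$, with $F=S$ on $[\ell_m,z]$ and $F=G$ on $[z,\ell_{m+1}]$.
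\item For $j>m$, the function $D$ is nonpositive at both ends of $P_j$, and hence on all of it. So $F=G$ on $[z,1]$.
\end{enumerate}
Where $F=S$, the density is $S'$. Where $F=G$, it is $a+G$, which is proportional to $e^t$ by Observation~\ref{obs:exp}. The constants follow from $F(v)=m\delta$ and $F(1)=1$. This is the stated density, and it has exactly one gap in each of $P_0,\dots,P_{m-1}$.

The bounds on $m$ follow from Lemma~\ref{lem:count}. It remains to prove the exact formula for $m$. For $j>m$ we have $\lambda e^{\ell_j-1}-a=G(\ell_j)\le j\delta$. On $(\ell_m,z)$ we have $S'>G'=a+S$, so $(a+S(x))e^{-x}$ is strictly increasing there. Hence $(a+m\delta)e^{-\ell_m}<(a+G(z))e^{-z}=\lambda/e$, that is, $\lambda e^{\ell_m-1}-a>m\delta$.
\end{proof}

The range of~\cite[Theorem~1]{DILMV24} is contained in the part where $F=S$. Indeed, if $1\le j<1/(2\gamma\delta)-1$, then $G\ge a/\gamma>(j+1)\delta\ge S$ on $P_j$.

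\subsection{The Optimal Competitive Ratio}\label{sec:exact}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $\Phi(b)$ be the left side of the equation minus its right side. Then
\[
\Phi'(b)=c+(1+\tau)\Big(\frac\delta b-\ln\big(1+\tfrac\delta b\big)\Big)\ge c\ge1-\frac1e,
\]
and $\Phi(b)\to-\infty$ as $b\to0$. So $\Phi$ has a unique positive root $\bar a$. By~\eqref{eq:area} and~\eqref{eq:balance},
\[
\Phi(a)=\int_0^\tau(S-F).
\]
The integrand is nonnegative. It is zero before $P_{m-1}$, at most $\delta$ on $P_{m-1}$, and at most $(j+1-m)\delta$ on $P_j$ for $j\ge m$. On $P_{m+3}$ it is at least $(m+3)\delta-M>\delta/2$, by Lemma~\ref{lem:count}. Therefore
\[
\tfrac12\delta\gamma^{-m-4}\le\Phi(a)\le\big(1+\tau(1+\tau)\big)\delta\gamma^{-m}\le3\delta\gamma^{-m}.
\]
Together with $\Phi'\ge1-1/e$, this gives $0<a-\bar a\le5\delta\gamma^{-m}$.

Now fix $\gamma$ and let $\delta\to0$. Eventually $\bar a\ge1/2$, so $\Phi'=\Theta(1)$ on $[\bar a,a]$. Thus $a-\bar a=\Theta(\delta\gamma^{-m})$, which is $\Theta(\delta\gamma^{-p/\delta})$ by the bounds on $m$. Finally, $(b+\delta)\ln(1+\delta/b)=\delta+\delta^2/(2b)+O(\delta^3)$ for $b\ge1/2$, so
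\[
c\bar a=e^{\tau-1}-\tau(1+\tau)\delta+\frac{(1+\tau)\delta^2}{2\bar a}+O(\delta^3).
\]
Substituting $\bar a=e^{\tau-1}/c+O(\delta)$ on the right gives the expansion.
\end{proof}

\paragraph{An Exact Equation.}
Lemmas~\ref{lem:delta}--\ref{lem:onedip} and the four cases above do not use $F(1)=1$. So they apply to the functions $F_b$ and $G_b$ from the proof of Theorem~\ref{thm:paths}, for every $b\ge1/(e-1)$. Fix such a $b$, and define $\hat t$, $q_j$, $S$, $m$ and $z$ with $b$ in place of $a$.

Suppose that $j\ge1$ and $F_b=S$ on $[\ell_j,x]$, where $x=\ell_j+\gamma^{-j}y\le q_j$. Integrating $G_b'=b+S$ shows that $G_b(x)=S(x)$ if and only if
\begin{equation}\label{eq:crossing}
(\gamma^j-1)\,b\,(e^y-1)-j\delta y=\gamma^j\big(G_b(\ell_j)-j\delta\big).
\end{equation}
The left side is strictly increasing for $y\ge0$, because $(\gamma^j-1)b>j\delta$. So there is at most one root $y\ge0$, and it is given by the Lambert $W$ function.

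Until $G_b$ first falls below $S$, it equals $\bar G(x)=bx+\int_0^xS$, which is explicit by the computation leading to~\eqref{eq:area}. The same integration as above shows that $\bar G-S$ decreases on $[\ell_j,q_j]$ for $j\ge1$. So this first crossing $x_0$ lies in $(\ell_J,q_J)$, where $J$ is the least $j\ge1$ with $\bar G(q_j)<(j+1)\delta$. It is given by~\eqref{eq:crossing} with $G_b(\ell_J)=\bar G(\ell_J)$. From there $b+G_b$ grows like $e^x$, and at this rate $G_b$ would reach $(J+1)\delta$ at
\[
x_1=x_0+\ln\frac{b+(J+1)\delta}{b+S(x_0)}.
\]
\begin{itemize}
\item If $x_1\ge\ell_{J+1}$, then $m=J$, $u=v=q_{m-1}$ and $z=x_0$.
\item Otherwise $m=J+1$ by Lemma~\ref{lem:onedip}, and $(u,v)=(x_0,x_1)$. Then $z$ is given by~\eqref{eq:crossing} with $G_b(\ell_m)=m\delta+(b+m\delta)(\ell_m-v)$.
\end{itemize}
In both cases $b+F_b(1)=(b+S(z))e^{1-z}$. Hence $\lambda-1$ is the unique $b\ge1/(e-1)$ that satisfies
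\[
(b+S(z))\,e^{1-z}=1+b .
\]

\section{Multiple Tail Constraints}

We return to $k$ constraints and prove Theorem~\ref{thm:many}.

\subsection{Upper Bound}\label{sec:upper}

Only the finitely many words with $\delta(w)\le1$ can attain the minimum in~\eqref{eq:paths}. So in any gap, some word $w$ attains it at two different points. The function $V_w$ equals $\delta(w)$ while $\phi_w\le0$, and it is strictly increasing afterwards. Hence $\phi_w\le0$ at both points, and the value of $F$ on the gap is $\delta(w)$.

This value lies in $(0,1)$, because $0<F\le G<1$ on $(0,1)$. It is therefore $\sum_i\nu_i\delta_i$ for some $\nu\in\mathbb Z_{\ge0}^k$ whose sum $|\nu|$ satisfies $1\le|\nu|\le N$. Different gaps have different values, and there are $\binom{N+k}k-1$ such vectors. This proves the upper bound.

\subsection{A Matching Construction}

We have $\phi_i(\phi_j(x))=\gamma_i\gamma_jx-\gamma_i-1$. So among two consecutive steps, taking the one with the smaller threshold first gives the smaller result. Since $G$ and all $\phi_i$ are nondecreasing, we may restrict~\eqref{eq:paths} to words sorted by increasing threshold. Our thresholds will be distinct, so there is one sorted word $(i_1,\dots,i_s)$ for each vector $\nu$ of letter counts, and we identify the two. Then
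\[
V_\nu(x)=\delta(\nu)+G\big(\Gamma_\nu(x-r_\nu)\big),\qquad
\Gamma_\nu=\gamma_{i_1}\cdots\gamma_{i_s},\qquad
r_\nu=\sum_{l=1}^s\frac1{\gamma_{i_1}\cdots\gamma_{i_l}} .
\]

Let $N\ge3$. Choose $\epsilon>0$ small in terms of $N$ and $k$, and then $\eta>0$ small in terms of $N$, $k$ and $\epsilon$. Set
\[
\gamma_i=2+\epsilon^i,\qquad\delta_i=\frac1{N+1}+\eta\big(1-(N+1)^{-i}\big)\qquad(i\in[k]).
\]
Note that $r_\nu$ and $\Gamma_\nu$ do not depend on $\eta$, and that $0\le\delta(\nu)-|\nu|/(N+1)\le|\nu|\eta$.

\begin{claim}\label{claim:lex}
If $|\mu|=|\nu|\le N$ and $\mu$ is lexicographically larger than $\nu$, then $\delta(\mu)<\delta(\nu)$ and $r_\mu<r_\nu$.
\end{claim}

\begin{proof}
Reading the entries as digits in base $N+1$ gives $\sum_i\mu_i(N+1)^{-i}>\sum_i\nu_i(N+1)^{-i}$. This proves the first inequality.

Let $i$ be the first index with $\mu_i>\nu_i$. The letters smaller than $i$ occupy the same final positions in both words. Replace the threshold of every letter larger than $i$ by $2$, which changes $r_\mu$ and $r_\nu$ by $O(\epsilon^{i+1})$. The two sequences of thresholds now differ in exactly $\mu_i-\nu_i$ positions, where $\mu$ has $2+\epsilon^i$ and $\nu$ has $2$. Hence $r_\nu-r_\mu\ge\Omega(\epsilon^i)-O(\epsilon^{i+1})>0$, where the constants depend only on $N$.
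\end{proof}

\begin{lemma}\label{lem:unique}
If $1\le|\nu|\le N$ and $\mu\ne\nu$, then $V_\mu(r_\nu)>\delta(\nu)=V_\nu(r_\nu)$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:exp} and $1/(e-1)\le a<1$, for $y\in[0,1]$ we have
\[
G(y)\ge g(y):=\max\Big\{\frac y{e-1},\ 2e^{y-1}-1\Big\}.
\]
The function $g$ does not depend on $\epsilon$ or $\eta$. There are three cases.
\begin{enumerate}
\item Suppose that $|\mu|>|\nu|$, or that $|\mu|=|\nu|$ and $\mu$ is lexicographically smaller. Then already $\delta(\mu)>\delta(\nu)$, by the choice of $\eta$ or by Claim~\ref{claim:lex}.
\item Suppose that $|\mu|=|\nu|$ and $\mu$ is lexicographically larger. By Claim~\ref{claim:lex} and the choice of $\eta$, we have $V_\mu(r_\nu)-\delta(\nu)\ge(r_\nu-r_\mu)/(e-1)-N\eta>0$.
\item Suppose that $d=|\nu|-|\mu|\ge1$. As $\epsilon\to0$, the point $y=\Gamma_\mu(r_\nu-r_\mu)$ tends to $1-2^{-d}$, and
\[
V_\mu(r_\nu)-\delta(\nu)\ge g(y)-\frac d{N+1}-N\eta .
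\]
So it suffices to show that $g(1-2^{-d})>d/(N+1)$. For $d=1$ we have $g(1/2)>1/4\ge1/(N+1)$. For $d\ge2$ we have $g(1-2^{-d})>1-2^{1-d}\ge d/(N+1)$. The last step uses $N\ge3$ when $d=2$, and $2^{d-1}\ge d+1$ when $3\le d\le N$.\qedhere
\end{enumerate}
\end{proof}

By Lemma~\ref{lem:unique}, each $\nu$ with $1\le|\nu|\le N$ is the only sorted word that attains the minimum at $r_\nu\in(0,1)$. Only finitely many words matter and their costs are continuous, so $F=V_\nu=\delta(\nu)$ on an interval ending at $r_\nu$. The values $\delta(\nu)$ are distinct by the first case of that proof. So there are $\binom{N+k}k-1$ different gaps, which completes the proof of Theorem~\ref{thm:many}.

\section{Conclusion}

Under one tail constraint with $\gamma\ge2$, the optimal ski-rental algorithm follows a self-similar staircase for $p/\delta+O(1)$ steps, leaves it within two intervals, and ends with a classical exponential. This description determines the optimal ratio. With several constraints the solution can be exponentially more complicated, and we found the exact maximum number of gaps.

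We have not treated thresholds $\gamma<2$, for which a feasible distribution need not exist. It would also be interesting to know whether a concavity argument gives an explicit solution of the two-slope problem~\cite{CD25}, or a tight bound for online bidding with $\delta>0$~\cite{KKLL26}.

\appendix
\section{The Discrete Problem}\label{app:discrete}

In the discrete problem with purchase cost $n$, the purchase day $t$ and the last day $x$ lie in $[n]$. The ratio is $(n+t-1)/x$ if $t\le x$, and $1$ otherwise. Let $h=1/(n-1)$, and identify day $t$ with time $th$. The ratio is then given by the same formula as in continuous time, with both players restricted to the grid $\{h,2h,\dots,1+h\}$.

We use one result of Dinitz et al.~\cite[Theorem~7]{DILMV24}: in an optimal discrete solution, on every day either the expected ratio equals the optimal ratio or some tail constraint holds with equality.

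\begin{theorem}
Fix tail constraints with $\gamma_i\ge2$ and $0<\delta_i<1$. Let $H_n$ be the distribution function of the discrete optimum, and let $1+a_n$ be its ratio. Then $|a_n-a|\le4h$ and $\sup_{[0,1]}|H_n-F|=O(h)$. If $K$ is a closed interval in the interior of a gap of $F$, then $H_n=F$ on $K$ for all large $n$.
\end{theorem}

\begin{proof}
For a distribution on the grid, inequalities~\eqref{eq:comp} and~\eqref{eq:tail} at the grid points imply them everywhere, because their right sides are nondecreasing in $x$. So $H_n$ is $a_n$-admissible.

Consider the distribution on the grid with $H(x)=F(x-h)$ at each grid point $x$. It satisfies $H(y)\ge F(y-2h)$ for all $y$. Since $G$ is convex with $G(0)=0$ and $G(1)=1$, we have $F(y)\le y$ on $[0,1]$. At a grid point $x$ we therefore get
\begin{align*}
H(x)&\le\delta_i+F(\phi_i(x)-\gamma_ih)\le\delta_i+H(\phi_i(x)),\\
H(x)&\le ax+\int_0^{x-2h}F+hF(x-h)\le(a+h)x+\int_0^xH .
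\end{align*}
Hence $a_n\le a+h$. So $\frac a{a+h}H_n$ is $a$-admissible, and Theorem~\ref{thm:paths} gives $H_n\le F+2h$ on $[0,1]$.

The deterministic algorithm is feasible, so $a_n\le1$. Thus~\eqref{eq:comp} at $1+h$ gives $1\le a_n+\int_0^1H_n+2h$. Comparing this with $1=a+\int_0^1F$, we get
\[
a-a_n+\int_0^1(F-H_n)\le2h .
\]
Together with $a_n\le a+h$ and $H_n\le F+2h$, this yields $|a-a_n|\le4h$ and $\int_0^1|F-H_n|\le7h$. Define $G_n$ from $a_n$ and $H_n$ as $G$ was defined from $a$ and $F$. Then $|G_n-G|\le11h$ on $(-\infty,1]$.

Take $x\in[0,1]$, and round it down to a multiple $y$ of $h$. By the cited result, either $H_n(y)=G_n(y)$, or $H_n(y)=\delta_i+H_n(\phi_i(y))$ for some $i$. (The first alternative is trivial if $y\le0$.) In the second case, round $\phi_i(y)$ down and repeat. This stops within $1/\min_i\delta_i$ steps. It produces a word $w$ and a point $y=\phi_w(x)-O(h)$ with $y\le1$ and $H_n(x)=\delta(w)+G_n(y)$. Since $G$ is Lipschitz,
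\begin{equation}\label{eq:discrete}
H_n(x)\ge\delta(w)\qquad\text{and}\qquad H_n(x)\ge V_w(x)-O(h)\ge F(x)-O(h).
\end{equation}
This proves the uniform bound.

Finally, let $\sigma$ be the value of $F$ on $K$. Apply the argument of Section~\ref{sec:upper} to the part of the gap to the right of $K$. It gives a word $w_0$ with $\delta(w_0)=\sigma$ and $\phi_{w_0}\le0$ on $K$. So $H_n\le\sigma$ on $K$ by~\eqref{eq:tail}. Each of the finitely many words with $\delta(w)<\sigma$ has $V_w\ge\sigma$ on the gap. Then $V_w$ is strictly increasing on the gap, and so it exceeds $\sigma$ on $K$ by a positive constant. For large $n$ and $x\in K$, the word in~\eqref{eq:discrete} must therefore have $\delta(w)\ge\sigma$. Hence $H_n=\sigma$ on $K$.
\end{proof}

\end{document}
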